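\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\GL}{{\rm GL}}
\newcommand{\As}{{\rm As}^+}
\newcommand{\AsM}{{\rm As}^+_{\mathcal M}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
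\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fin}{{\rm fin}}

\title[$p$-adic Asai $L$-functions via Thom forms]{$p$-adic Asai $L$-functions for ${\rm GL}_2$ over CM fields via Thom forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Namikawa's theorem on the existence of $p$-adic Asai $L$-functions for nearly ordinary cohomological cuspidal representations of $\GL_2$ over CM fields, by integrating the cusp form against the theta series of a Thom form. The proof needs no hypothesis on the tame conductor and gives one measure for all the Tate twists considered. The original statement needs corrections in odd weight and in its field of coefficients, which we supply.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Coates and Perrin-Riou predict that the critical values of the cyclotomic twists of an ordinary motive can be interpolated $p$-adically (\cite{co89}). For the Asai $L$-function of a cohomological cusp form on $\GL_2$ over a CM field, the algebraicity of the critical values goes back to Ghate (\cite{gh99}, \cite{gh99b}). Over imaginary quadratic fields, Loeffler and Williams interpolated them by means of Siegel units (\cite{lw}; see also \cite{bgv}). General CM fields were treated by Namikawa (\cite{na}). His argument uses Harder's rationality theorem for Eisenstein cohomology, a computation of constant terms, distribution relations, and a Gamma function identity which was conjectured by Ghate and proved in \cite{ls14}.

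In this paper we replace the holomorphic Eisenstein series by the theta series of a Thom form, and none of these ingredients is needed. The integrality comes from one Gysin sequence, the integral at $p$ is a Tate integral, and the integral at infinity is Euler's integral for the Gamma function.

We now state the result. Let $E$ be a CM field with maximal totally real subfield $F$, and let $p$ be an odd prime unramified in $E$. We identify $\C$ with $\C_p$ by a fixed isomorphism. Let $\pi$ be a unitary cohomological cuspidal automorphic representation of $\GL_2(E_\A)$ whose parameter at an infinite place $\sigma$ is
\[
 z\longmapsto {\rm diag}\bigl((z/|z|)^{n_\sigma+1},\ (z/|z|)^{-n_\sigma-1}\bigr),\qquad n_\sigma\ge 0 .
\]
As in \cite[Section 3.1]{na}, the $n_\sigma$ have a common parity, and we call $n=(n_\sigma)$ even or odd accordingly. Put $n_{\min}=\min_\sigma n_\sigma$ and $|n|=\sum_\sigma n_\sigma$. Let $\omega$ be the restriction to $F_\A^\times$ of the central character $\omega_\pi$. Let $G$ be the Gauss sum of the primitive Dirichlet character $\omega^{-1}|_{\widehat\Z^\times}$, and put $\fg=i^{|n|}G$, where $i=\sqrt{-1}$.

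Let $K$ be any finite extension of $\Q_p$ containing the conjugates of $E$, the Hecke eigenvalues of $\pi$ and the values of $\omega_\pi$. Write $\cO$ for its ring of integers and put
\[
 \cG={\rm Gal}(F(\mu_{p^\infty})/F),\qquad \Lambda=K\otimes_\cO\cO[[\cG]].
\]
Let $\fX$ be the set of Hecke characters $\phi=|\cdot|^j\varphi$ of $F$, where $0\le j\le n_{\min}$ and $\varphi$ is a finite-order character of $\cG$. We call $\phi$ \emph{critical} if
\begin{equation}\label{eq:crit}
 \varphi_\sigma(-1)=(-1)^{n_\sigma-j}\quad\text{for every }\sigma .
\end{equation}
This is exactly the condition for the value $L(0,\AsM(\pi)(\phi)):=L(1,\As(\pi)\otimes\phi)$ of the completed Asai $L$-function to be critical; see Section \ref{sec:asai}.

\begin{thm}\label{thm:main}
Suppose that $\pi$ is nearly $p$-ordinary and that $\omega_\pi$ is unramified above $p$.
\begin{enumerate}
\item If $n$ is even or $\pi$ is not conjugate self-dual, then there is ${\mathscr L}_p\in\fg\Lambda$ such that
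\begin{equation}\label{eq:main}
 \widehat\phi({\mathscr L}_p)=\cE_\infty(\AsM(\pi)(\phi))\,\cE_p(\AsM(\pi)(\phi))\,
 \frac{L(0,\AsM(\pi)(\phi))}{\Omega}
\end{equation}
for every critical $\phi\in\fX$.
\item In the remaining case the same holds, provided that ${\mathscr L}_p$ is allowed a simple pole at the $p$-adic avatar of $|\cdot|^{-1}$.
\end{enumerate}
Here $\widehat\phi$ is the $p$-adic avatar of $\phi$. The period $\Omega=\Omega(\AsM(\pi))$ and the modified Euler factors are those of \cite{na}; they are recalled in Sections \ref{sec:forms} and \ref{sec:CP}.
\end{thm}

\begin{rem}\label{rem:compare}
The main theorem of \cite{na} asks, for each fixed $j=n_{\min}-\alpha$, for an element ${\mathscr L}^\alpha_p\in\Lambda$ satisfying \eqref{eq:main}. For even $n$ and $\fg\in K$, it follows as printed from Theorem \ref{thm:main}. Its hypotheses on the conductor, on conjugate self-duality and on the size of $p$ are then superfluous. Moreover one element serves for all $\alpha$, a compatibility left open in \cite[Remark 1.2(5)]{na}. In the other cases we prove a corrected statement rather than the printed one, for the following reasons.
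\begin{enumerate}
\item The sign condition printed in \cite{na} is $\varphi_\sigma(-1)=(-1)^j$, and it is said there to describe the critical values. For odd $n$ this is a slip: the critical values are those in \eqref{eq:crit}, as in \cite{gh99} and \cite{lw}. We prove nothing about non-critical values.
\item The $p$-adic unit $\fg$ does not appear in \cite{na}. It can be dropped if $K$ is chosen to contain it. If $\fg\notin K$, no element of $\Lambda$ has the required values (Remark \ref{rem:gauss}).
\item The pole in Theorem \ref{thm:main}(2) can occur, even under the hypotheses of \cite{na} and for a single $j$ (Proposition \ref{prop:pole}). The element $P_{v_0}$ inverted at the end of the proof in \cite{na} vanishes at $|\cdot|^{-1}$, so it is not a unit. We remove the auxiliary factor by a different argument.
\end{enumerate}
\end{rem}

\begin{rem}\label{rem:credit}
Several of the ideas used below come from earlier work.
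\begin{enumerate}
\item Proposition \ref{prop:eis} is a form of the topological construction of Eisenstein classes due to Nori \cite{no}, Beilinson--Kings--Levin \cite{bkl} and Bergeron--Charollois--Garc\'ia \cite{bcg}. The last paper uses theta series of Thom forms, and Graf \cite{gr} treats Hilbert modular varieties. Smoothing at an auxiliary prime is Cassou-Nogu\`es's device; see \cite{cd}. We prove the version we need directly.
\item The matrix $h_r$ and the congruence between different weights in Lemma \ref{lem:hr} follow \cite{lw} and \cite{na}. Liu \cite{liu} has recently used Eisenstein--Kronecker classes, with a similar choice of Schwartz functions, for Rankin--Selberg products over totally imaginary fields.
\item Proposition \ref{prop:tame}(3) is the exceptional pole argument of Cogdell and Piatetski-Shapiro; compare \cite{ma}. Archimedean Asai integrals for $\GL_n$, with other test data, are computed in \cite{linshe}.
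\end{enumerate}
\end{rem}

Sections \ref{sec:not} and \ref{sec:set} fix the notation and state the results that we quote. Section \ref{sec:CP} moves \eqref{eq:main} to the other side of the functional equation. We construct integral Eisenstein classes in Section \ref{sec:eis} and unfold their pairing with the cusp form in Section \ref{sec:int}. Theorem \ref{thm:main} is proved in Section \ref{sec:padic}, using the local computations of Sections \ref{sec:tame}, \ref{sec:p} and \ref{sec:inf}.

\section{Notation}\label{sec:not}

\subsection{Basic notation}
Put $d=[F:\Q]$. The letter $\sigma$ runs over the real embeddings of $F$, each extended once and for all to $E$. We write $d_F,d_E$ for the discriminants, $\eta$ for the quadratic character of $E/F$, and $F_\fin,E_\fin$ for the finite adeles. At a finite place $v$, $\varpi_v$ is a uniformizer and $q_v$ is the order of the residue field. Fix $\xi\in E$ which has trace zero over $F$ and is a unit above $p$. A finite place $v\nmid 2p$ of $F$ is \emph{good} if, above $v$, both $E/\Q$ and $\pi$ are unramified and $\xi$ is a unit.

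Let $\psi_F$ and $\psi_E$ be the compositions with the trace of the character of $\Q\backslash\Q_\A$ which is $e^{2\pi ix}$ on $\R$. Local $L$-, $\epsilon$- and $\gamma$-factors are those of \cite{ta}, for $\psi_F$ and the self-dual measures. A subscript $p$ denotes the product over $v\mid p$, and a superscript $(p\infty)$ the product over $v\nmid p\infty$. Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$.

Write $a(y)={\rm diag}(y,1)$ and $e=(0,1)$. Let $N$ be the upper unipotent subgroup of $\GL_2$, and let $\GL_2^+$ indicate totally positive determinant.

For $\tau\in{\rm Aut}(\C/K)$, let $t_\tau\in\widehat\Z^\times$ give the action of $\tau$ on roots of unity. Then $\tau(G)=\omega(t_\tau)G$. Hence a number which every $\tau$ multiplies by $\omega(t_\tau)^k$ lies in $G^kK$.

\subsection{Algebraic representation of $\GL_2$}
For a ring $R\subset\C$, let $\cP(R)$ be the module of polynomials over $R$ in column vectors $Z_\sigma={}^t(X_\sigma,Y_\sigma)$ and $Z'_\sigma={}^t(X'_\sigma,Y'_\sigma)$ which are homogeneous of degree $n_\sigma$ in each of them. For $g$ in $\GL_2(E_\infty)$ or $\GL_2(E_p)$, let $P\circ g$ be the result of substituting $\sigma(g)Z_\sigma$ and $\bar\sigma(g)Z'_\sigma$ in $P$. The group $\GL_2(E_\infty)$ acts on $\cP(\C)$ by
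\[
 gP=\prod_\sigma|\sigma(\det g)|^{n_\sigma}\cdot P\circ g^{-1},
\]
where $|\cdot|$ is the ordinary absolute value.

\subsection{$p$-adic avatar}
Let ${\rm rec}:F_\A^\times\to\cG$ be the geometrically normalized reciprocity map. The avatar of $\phi=|\cdot|^j\varphi$ is the continuous character $\widehat\phi$ of $\cG$ with $\widehat\phi({\rm rec}\,x)=\phi(x)$ for all ideles $x$ which are trivial at $p$ and $\infty$. Condition \eqref{eq:crit} says that $\widehat\phi$ takes the value $(-1)^{n_\sigma}$ on complex conjugation. Since $p$ is unramified in $F$, we have $\cG\cong\Z_p^\times$, and a character of $\cG$ which is unramified above $p$ is trivial.

\section{Settings on Asai representations}\label{sec:set}

\subsection{Automorphic forms and periods}\label{sec:forms}
We recall the Eichler--Shimura--Harder form and its period from \cite[Sections 2, 3, 6, 8]{hi94}.

Let $W=\prod_wW_w$ be the following $\psi_E$-Whittaker function of $\pi_\fin$. For $w\nmid p$, $W_w$ is the new vector with $W_w(a({\mathfrak d}_w^{-1}))=1$, where ${\mathfrak d}_w$ generates the different of $E_w$. Above $p$, the hypotheses of Theorem \ref{thm:main} provide an Iwahori-fixed vector $W_p$ and an unramified character $\nu$ of $E_p^\times$ such that
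\begin{equation}\label{eq:ord}
 W_p(a(b))=\nu(b)\,|b|_{E}^{1/2}\,{\mathbb I}_{\cO_{E,p}}(b),\qquad
 \lambda:=p^{d+|n|}\nu(p)\in\cO^\times .
\end{equation}
Here ${\mathbb I}$ denotes a characteristic function. The unit $\lambda$ is the normalized $U_p$-eigenvalue, which lies in $K$ by Hensel's lemma.

On the upper half space ${\mathfrak H}_3=\{(z,y)\in\C\times\R_{>0}\}$, define a $1$-form by integrating out $t$:
\begin{equation}\label{eq:whit}
 \cW_\sigma(P)=\int_{t=0}^\infty e^{2\pi i(\zeta+\zeta')}P(\zeta,1;\zeta',1)\,d\zeta\wedge d\zeta',
 \qquad \zeta=z+iyt,\quad \zeta'=\bar z+iyt^{-1}.
\end{equation}
It is closed, since the integrand is the pull-back of a holomorphic $2$-form on $\C^2$. For $P=X^aY^{n_\sigma-a}X'^bY'^{n_\sigma-b}$, its value at $z=0$ is
\[
 2y(iy)^{a+b}\bigl(-2K_{a-b}(4\pi y)\,dy+iK_{a-b-1}(4\pi y)\,dz+iK_{a-b+1}(4\pi y)\,d\bar z\bigr).
\]
So \eqref{eq:whit} is a compact way of writing Hida's form attached to the minimal ${\rm SU}_2$-type of $\pi_\sigma$, whose Whittaker functions are $i^my^{n_\sigma+2}K_m(4\pi y)$ with $|m|\le n_\sigma+1$. Its normalization agrees with that of \cite{na} up to $\Q^\times$. Put $\cW=\bigwedge_\sigma\cW_\sigma$ and
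\begin{equation}\label{eq:fourier}
 \delta(g,P)=\sum_{b\in E^\times}W(a(b)g)\;a(b)^*\cW(a(b)P)\qquad(g\in\GL_2(E_\fin),\ P\in\cP(\C)).
\end{equation}
This is the closed cuspidal $d$-form on ${\mathfrak H}_3^d$ attached to the $p$-stabilized newform. It satisfies $\gamma^*\delta(\gamma g,\gamma P)=\delta(g,P)$ for $\gamma\in\GL_2(E)$.

Fix an integer $\kappa$ with the parity of $n$. The Hecke eigenvalues of $\pi$ mean those of the algebraic twist $\Pi=\pi\otimes|\cdot|_E^{-\kappa/2}$. We have ${}^\tau\Pi_\fin\cong\Pi_\fin$ for $\tau\in{\rm Aut}(\C/K)$ (\cite[Section 3]{cl}). Fix a neat level $\cK^E$ which fixes $W$ and is the Iwahori subgroup above $p$, and put
\[
 Y^E=\GL_2(E)\backslash({\mathfrak H}_3^d\times\GL_2(E_\fin))/\cK^E .
\]
The form $|\det g|_E^{-\kappa/2}\delta(g,\cdot)$ takes values in a local system $\cP^\vee$ on $Y^E$. The integral structure of $\cP^\vee$ at $g$ is dual to the lattice
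\begin{equation}\label{eq:lattice}
 \prod_\sigma\sigma({\rm N}_{E/F}\det g_p)^{(n_\sigma-\kappa)/2}\cdot\cP(\cO)\circ g_p^{-1}.
\end{equation}
Rapidly decreasing forms compute cohomology with compact support, and their cup product with a closed form of moderate growth is given by integration (\cite[Section 5]{bo}). So the above form has a class in $H^d_c(Y^E,\cP^\vee)$.

The period $\Omega(\AsM(\pi))$ of \cite{na} is Hida's period $\Omega=\Omega_{\pi,p}$. Up to $K^\times$, it is characterized by the property that this class divided by $\Omega$ is $K$-rational. Theorem \ref{thm:main} is insensitive to factors in $K^\times$, so we may and do assume that
\begin{equation}\label{eq:period}
 \text{the class of }\ \Omega^{-1}|\det g|_E^{-\kappa/2}\delta(g,\cdot)\ \text{ comes from }H^d_c(Y^E,\cP^\vee(\cO)).
\end{equation}

\subsection{Asai $L$-functions}\label{sec:asai}
The parameter of $\As(\pi_v)$ is the tensor induction of that of $\pi_v$. It satisfies $\As(\pi_v)^\vee\cong\As(\pi_v)\otimes\omega_v^{-1}$ and $\det\As(\pi_v)=\omega_v^2\eta_v$. At infinity,
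\begin{equation}\label{eq:asinf}
 \As(\pi_\sigma)={\rm sgn}^{n_\sigma+1}\oplus{\rm sgn}^{n_\sigma+1}\oplus{\rm Ind}_{W_\C}^{W_\R}(z/\bar z)^{n_\sigma+1}.
\end{equation}
Thus $L(s,\As(\pi_\sigma)\otimes\varphi_\sigma)=\Gamma_\R(s+k)^2\Gamma_\C(s+n_\sigma+1)$, where $k\in\{0,1\}$ and $(-1)^k=(-1)^{n_\sigma+1}\varphi_\sigma(-1)$. For $0\le j\le n_{\min}$, these factors are finite at both $s=j+1$ and $s=-j$ exactly when \eqref{eq:crit} holds.

We quote two standard facts.
\begin{itemize}
\item[(FE)] The completed function $L(s,\As(\pi)\otimes\phi)$ is meromorphic and equals $\epsilon(s,\As(\pi)\otimes\phi)L(1-s,\As(\pi)^\vee\otimes\phi^{-1})$ (\cite{kr}, \cite{bp}).
\item[(Z)] Let $v$ be finite, and define $L_v(X)$ by $L_v(q_v^s)=L(s,\As(\pi_v)^\vee)$. For $W'$ in the Whittaker model of $\pi_v$ and a Schwartz function $\Phi$ on $F_v^2$, put
\[
 Z(W',\Phi;X)=\int_{N(F_v)\backslash\GL_2(F_v)}W'(a(\xi)g)\,\Phi(eg)\,\omega_v^{-1}(\det g)\,X^{-{\rm ord}_v\det g}\,dg ,
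\]
where $\GL_2(\cO_{F,v})$ and $N(\cO_{F,v})$ have volume one. These integrals converge for large $|X|$ and span $L_v(X)\C[X^{\pm1}]$ over $\C$. If $v$ is good, then $Z(W_v,{\mathbb I}_{\cO_{F,v}^2};X)=L_v(X)$. See \cite{ja}, \cite[Section 1]{gj} for split $v$, and \cite{fl88}, \cite[Appendix]{fl93}, \cite[Theorem 4.2]{ma} for non-split $v$.
\end{itemize}

\section{Coates--Perrin-Riou's modified Euler factors}\label{sec:CP}

Let $\phi=|\cdot|^j\varphi\in\fX$ and put $\alpha_\sigma=n_\sigma-j$. Let $\mu$ be the unramified character $\omega_p\nu^{-1}$ of $F_p^\times$. For critical $\phi$, the modified Euler factors of $\AsM(\pi)(\phi)$ are defined by
\begin{align*}
 \cE_p\cdot L_p(1,\As(\pi)\otimes\phi)&=\gamma_p(1,\mu\phi)\big/\gamma_p(1,\As(\pi)\otimes\phi),\\
 \cE_\infty\cdot L_\infty(1,\As(\pi)\otimes\phi)&=\prod_\sigma i^{-(n_\sigma+3j+4)}\,\Gamma_\C(j+1)^2\,\Gamma_\C(n_\sigma+j+2).
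\end{align*}
The second formula combines the two cases in \cite[Section 4]{na}, by the identities
\begin{equation}\label{eq:cos}
 \frac{\Gamma_\R(s)}{\Gamma_\R(1-s)}=\Gamma_\C(s)\cos\frac{\pi s}2,\qquad
 \frac{\Gamma_\R(s+1)}{\Gamma_\R(2-s)}=\Gamma_\C(s)\sin\frac{\pi s}2 .
\end{equation}
The numbers that our integrals compute are
\begin{equation}\label{eq:left}
 \cL(\phi)=\prod_\sigma i^{\alpha_\sigma+1}\Gamma_\C(\alpha_\sigma+1)\cdot
 \Bigl[\gamma_p(1-s,\mu\phi)\,L^{(p\infty)}(s,\As(\pi)^\vee\otimes\phi^{-1})\Bigr]_{s=0}
\end{equation}
for critical $\phi$. We shall see in Section \ref{sec:interp} that they are finite. For non-critical $\phi\in\fX$ we put $\cL(\phi)=0$.

\begin{lem}\label{lem:fe}
There are $\epsilon_0\in\fg^2K^\times$ and ${\mathfrak f}\in\cG$ such that, for every critical $\phi\in\fX$, the right-hand side of \eqref{eq:main} equals $\epsilon_0\,\widehat\phi({\mathfrak f})\,\cL(\phi)/\Omega$.
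\end{lem}
\begin{proof}
By \eqref{eq:asinf} and \eqref{eq:cos},
\[
 \gamma_\sigma(1,\As(\pi)\otimes\phi)=\frac{i^{2j+2}}{\Gamma_\C(j+1)^2}\cdot\frac{i^{2n_\sigma+3}\,\Gamma_\C(\alpha_\sigma+1)}{\Gamma_\C(n_\sigma+j+2)} .
\]
Hence $\cE_\infty L_\infty\gamma_\infty=\prod_\sigma i^{\alpha_\sigma+1}\Gamma_\C(\alpha_\sigma+1)$. By (FE), the right-hand side of \eqref{eq:main} is therefore $\epsilon^{(p\infty)}(1,\As(\pi)\otimes\phi)\cL(\phi)/\Omega$. Since $\phi$ is unramified outside $p\infty$, this $\epsilon$-factor is $\epsilon_0\widehat\phi({\mathfrak f})$, with $\epsilon_0=\epsilon^{(p\infty)}(1,\As(\pi))$ and ${\mathfrak f}$ independent of $\phi$.

Let $\tau\in{\rm Aut}(\C/K)$. It fixes the class of the parameter of $\Pi_w\otimes|\cdot|^{-1/2}$ (\cite[Section 35]{bh}), hence that of $\As(\pi_v)$. It changes $\psi_{F,v}(x)$ into $\psi_{F,v}(t_\tau x)$. It may change the sign of the self-dual measure, which is harmless in dimension four. So $\tau(\epsilon_0)=\omega^2\eta(t_\tau)\epsilon_0$ by \cite[3.4, 3.6]{ta}. The restriction of $\eta$ to $\Q_\A^\times$ is the character of $\Q(\prod_\sigma\sigma(\xi))\subset K$, so $\eta(t_\tau)=1$. Thus $\epsilon_0\in G^2K=\fg^2K$.
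\end{proof}

\section{Eisenstein cohomology classes}\label{sec:eis}

\subsection{The Thom form}
Represent the points of $\GL_2^+(\R)/{\rm SO}_2$ by $g=u\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$ with $u,y>0$. Fix a smooth compactly supported function $\rho$ on $[0,\infty)$ which equals $1$ near $0$. For a row vector $\bv=(v_1,v_2)$ put $\ell=v_1(x+iy)+v_2$, so that $u|\ell|$ is the length of $\bv g$. On $\GL_2^+(\R)/{\rm SO}_2\times\R^2$, consider
\[
 \cU_\sigma=\frac1{2\pi}\,d\Bigl(\rho(u|\ell|)\Bigl(d\arg\ell+\frac{dx}{2y}\Bigr)\Bigr),
\]
the usual Thom form (\cite[Section 6]{bt}). Near $\bv=0$ it equals $d(dx/4\pi y)$, so it is smooth. It is closed, and its integral over each suitably oriented fibre $\R^2$ is $1$. It is invariant under $(g,\bv)\mapsto(\gamma g,\bv\gamma^{-1})$. Indeed, if $J$ is the factor of automorphy of $\gamma$, then $d\arg\ell$ changes by $-d\arg J$ and $dx/2y$ changes by $d\arg J$.

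Put $D=\GL_2^+(F_\infty)/{\rm SO}_2^d$ and $\cU=\bigwedge_\sigma\cU_\sigma$, a $2d$-form on $D\times F_\infty^2$. Let $\cU_\bv$ be its restriction to $D\times\{\bv\}$. Positive scalars $t$ give a decomposition $D=\R_{>0}\times D^1$, where $D^1$ is defined by $\prod_\sigma\det g_\sigma=1$. The formula shows that $\cU_\bv$ is also the pull-back of $\cU$ by $(t,b)\mapsto(b,t\bv)$.

\subsection{Integrality}
Let $\Gamma\subset\GL_2^+(F)$ be a torsion-free group, acting on $F^2$ by $\gamma\cdot\bv=\bv\gamma^{-1}$. Suppose that it preserves a $\Z$-lattice $L\subset F^2$ and a coset $C\neq L$ of $L$. Then $\Gamma$ acts freely and properly on $D^1$. Let $R\subset\C$ be a ring and $M\subset\cP(\C)$ a $\Gamma$-stable $R$-module.

\begin{prop}\label{prop:eis}
Let $f:C\to M$ be a $\Gamma$-equivariant map. Suppose that $f=\Phi Q$, where $Q:F_\infty^2\to\cP(\C)$ is a polynomial map and $\Phi$ is a scalar function of mean zero on $C/mL$, for a positive integer $m\in R^\times$. Then
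\[
 {\rm Eis}(f)=\int_{t=0}^\infty\sum_{\bv\in C}f(\bv)\,\cU_\bv
\]
converges to a closed form on $D^1$, and its class comes from $H^{2d-1}(\Gamma\backslash D^1,M)$.
\end{prop}
\begin{proof}
\emph{Step 1: an annihilator.} The group ring $R[L]$ acts on functions on $C$ by translation. Put $T_0=m^{-2d}\sum_l[l]$, where $l$ runs over representatives of $L/mL$. Since $\Phi$ has mean zero,
\[
 T_0f(\bv)=m^{-2d}\sum_l\Phi(\bv+l)\bigl(Q(\bv+l)-Q(\bv)\bigr).
\]
Each term is again a mean-zero function times a polynomial, now of smaller degree. So $T=T_0^{1+\deg Q}$ kills $f$. Note that $T$ has augmentation $1$.

\emph{Step 2: an integral class.} For $\bv\in C$ define $f_\bv:L\to M$ by $f_\bv(l)=f(\bv+l)$. Let $\cF$ be the $R$-span of these functions and $\cF_\C$ their $\C$-span, which is finite-dimensional. Both are $L\rtimes\Gamma$-modules killed by $T$, and $\bv\mapsto f_\bv$ is equivariant. They define local systems on the torus bundle
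\[
 {\mathcal T}=(L\rtimes\Gamma)\backslash(D^1\times F_\infty^2)\longrightarrow\Gamma\backslash D^1 .
\]
The cohomology of a fibre is $H^*(L,\cF)$. The abelian group $L$ acts trivially on it, so $T$ acts both as $1$ and as $0$, and it vanishes. Hence $H^*({\mathcal T},\cF)=0$. Let ${\mathcal C}\subset{\mathcal T}$ be the image of $D^1\times C$. By the Gysin sequence, the residue map
\[
 H^{2d-1}({\mathcal T}\smallsetminus{\mathcal C},\cF)\longrightarrow H^0({\mathcal C},\cF)
\]
is bijective, and the same holds for $\cF_\C$. Therefore any $\cF_\C$-valued class with residue $\pm(f_\bv)_\bv$ comes from an $\cF$-valued class.

\emph{Step 3: a closed form.} On $\R_{>0}\times D^1\times F_\infty^2$ consider the locally finite sum
\[
 \Theta=\sum_{\bv\in C}f_\bv\cdot\iota_\bv^*\,\cU,\qquad \iota_\bv(t,b,\bx)=(b,t(\bv-\bx)).
\]
It is closed and $L\rtimes\Gamma$-equivariant. In terms of $dt/t$ and the differentials of local coordinates of $(b,\bx)$, each coefficient of $\Theta$ has the shape $t^k\sum_\bv f_\bv H(b,t(\bv-\bx))$. Here $k\ge0$, and $H$ is smooth with support proper over $D^1$.

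For any $k'$ we have $f=(1-T)^{k'}f$, and $1-T$ lies in the augmentation ideal. Summation by parts therefore replaces $\bv\mapsto H(b,t(\bv-\bx))$ by a combination of its finite differences of order $k'$, which are $O(t^{k'})$ as $t\to0$. There are $O(t^{-2d})$ non-zero terms, and in these $f_\bv=O(t^{-\deg Q})$. So $\Theta$ and its derivatives tend to $0$ faster than any power of $t$, locally uniformly in $(b,\bx)$. Where $\bx\notin C$, the form $\Theta$ vanishes for large $t$, again locally uniformly. Hence $\Xi=\int_{t=0}^\infty\Theta$ is a closed form on ${\mathcal T}\smallsetminus{\mathcal C}$.

\emph{Step 4: its residue.} Let $B$ be a small ball around $\bv\in C$ in a fibre $\{b\}\times F_\infty^2$. For large $t_0$, Stokes' formula on $(0,t_0]\times B$ gives
\[
 \int_{\partial B}\Xi=\pm\int_{\{t_0\}\times B}\Theta=\pm f_\bv,
\]
with a universal sign. By Step 2, the class of $\Xi$ comes from an $\cF$-valued class. The zero section $\bx=0$ misses ${\mathcal C}$. Restricting to it and evaluating functions at $l=0$ sends $\cF$ to $M$ and $\Xi$ to ${\rm Eis}(f)$.
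\end{proof}

\section{Integral expression of Asai $L$-functions}\label{sec:int}

For $\bv\in F_\infty^2$, $0\le j\le n_{\min}$ and $r\ge1$, put
\[
 P^j_\bv=\prod_\sigma(\bv_\sigma Z_\sigma)^j(\bv_\sigma Z'_\sigma)^j\bigl(\sigma(\xi)\det(Z_\sigma,Z'_\sigma)\bigr)^{n_\sigma-j},
 \qquad h_r=\begin{pmatrix}p^r&(2\xi)^{-1}\\0&1\end{pmatrix}\in\GL_2(E_p).
\]

\begin{lem}\label{lem:hr}
\begin{enumerate}
\item For $\gamma\in\GL_2^+(F)$ we have $\gamma P^j_\bv={\rm N}_{F/\Q}(\det\gamma)^jP^j_{\bv\gamma^{-1}}$.
\item If $\bv\in F^2$ lies in $e+p^r\cO_{F,p}^2$, then $P^j_\bv\circ h_r\equiv\prod_\sigma(Y_\sigma Y'_\sigma)^{n_\sigma}$ modulo $p^r\cP(\cO)$.
\item If $k\in1+p^r{\rm M}_2(\cO_{F,p})$, then $h_r^{-1}kh_r$ lies in the Iwahori subgroup.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate. In (2), the substitution turns the three factors at $\sigma$ into $Y_\sigma$, $Y'_\sigma$ and $Y_\sigma Y'_\sigma$ modulo $p^r$, because $\bar\xi=-\xi$. Part (3) holds because $p^rh_r^{-1}$ is integral with bottom row $(0,p^r)$.
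\end{proof}

\begin{dfn}
A \emph{datum} is a family $(h_v,\Phi_v)_{v\nmid p\infty}$ of elements $h_v\in\GL_2(E_v)$ and $\Z$-valued Schwartz functions $\Phi_v$ on $F_v^2$, equal to $(1,{\mathbb I}_{\cO_{F,v}^2})$ for almost all $v$, such that $\int\Phi_v=0$ for at least one $v$.
\end{dfn}

Fix a datum. Put $h=(h_v)$, let $\Phi_p$ be the characteristic function of $e+p^r\cO_{F,p}^2$, and put $\Phi=\Phi_p\prod_v\Phi_v$. Choose an open subgroup $\cK^{(p)}$ of $\prod_{v\nmid p\infty}\GL_2(\cO_{F,v})$ which fixes $\prod_v\Phi_v$, is killed by $\omega\circ\det$, and satisfies $h^{-1}\cK^{(p)}h\subset\cK^E$. Put
\[
 \cK_r=\cK^{(p)}\times(1+p^r{\rm M}_2(\cO_{F,p})),\qquad Y_r=\GL_2^+(F)\backslash(D\times\GL_2(F_\fin))/\cK_r .
\]
Since $p$ is odd, the factor of $\cK_r$ at $p$ is torsion-free, so $Y_r$ is an oriented manifold of dimension $3d$. We pull $\delta$ back to $D$ by $(u,x,y)\mapsto(x,y)\in{\mathfrak H}_3^d$.

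Let $\phi=|\cdot|^j\varphi\in\fX$ have conductor dividing $p^r$, and put $\chi=(\omega\phi)^{-1}$. Define
\begin{equation}\label{eq:global}
 I_r(\phi,s)=\int_{Y_r}|\det g|_\A^s\,\chi(\det g_\fin)\sum_{\bv\in F^2}\Phi(\bv g_\fin)\;\delta(g_\fin hh_r,P^j_\bv)\wedge\cU_\bv .
\end{equation}
The integrand descends to $Y_r$ by Lemma \ref{lem:hr}(1) and (3). In an invariant coframe it is a finite sum of products of a cusp form in $\pi$, a character of the determinant, and a theta series $\sum_\bv(\Phi\otimes\Phi_\infty)(\bv g)$ with $\Phi_\infty\in C_c^\infty(F_\infty^2)$. We have $\Phi(0)=\int\Phi=0$. By Poisson summation, for each $k$ the theta series at $tg$, with $|\det g|_\A=1$, is bounded by $\min(t,t^{-1})^k$ times a power of $\|g\|$. Since cusp forms decrease rapidly, \eqref{eq:global} converges absolutely for all $s$ and is entire.

We next define the local integrals. For $v\nmid p\infty$ put
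\[
 Z_v(s)=Z\bigl(W_v(\,\cdot\,h_v),\Phi_v;\ \phi_v(\varpi_v)q_v^s\bigr).
\]
At $p$, give $1+p^r{\rm M}_2(\cO_{F,p})$ and $N(\cO_{F,p})$ volume one and put
\[
 Z_p(s)=\int_{N(F_p)\backslash\GL_2(F_p)}W_p(a(\xi)gh_r)\,\Phi_p(eg)\,\chi_p(\det g)\,|\det g|^s\,dg .
\]
At $\sigma$, the form $a(\xi)^*\cW_\sigma(a(\xi)P^j_{e,\sigma})$ on the half plane $z=x\in\R$ is invariant under translations in $x$. Let $k_\sigma(y)$ be its coefficient of $dy$, and put
\[
 Z_\sigma(s)=\frac1{4\pi}\int_0^\infty k_\sigma(y)\,y^{s-1}dy\int_0^\infty\rho'(u)\,u^{2s}du .
\]

\begin{prop}\label{prop:unfold}
There is $c_0\in\Q^\times$, independent of $r$, $\phi$ and $s$, such that for ${\rm Re}(s)\gg0$
\[
 I_r(\phi,s)=c_0\sqrt{d_F}\;Z_p(s)\prod_{v\nmid p\infty}Z_v(s)\prod_\sigma\bigl(1+(-1)^{\alpha_\sigma}\varphi_\sigma(-1)\bigr)Z_\sigma(s).
\]
\end{prop}
\begin{proof}
This is the usual unfolding (\cite{fl88}). The group $\GL_2^+(F)$ is transitive on $F^2\smallsetminus\{0\}$, and the stabilizer of $e$ is $a(F_+^\times)N(F)$, where $F^\times_+$ is the group of totally positive elements. So $I_r(\phi,s)$ is the integral of the term $\bv=e$ over $a(F^\times_+)N(F)\backslash(D\times\GL_2(F_\fin))$, with $\cK_r$ of volume one.

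Insert \eqref{eq:fourier}. Both $P_e^j$ and $\cU_e$ are invariant under $N(F_\infty)$. So left translation by $x\in F_\A\cong N(F_\A)$ multiplies the term of index $b$ by $\psi_F(x\,{\rm Tr}_{E/F}b)$. Integration over $N(F)\backslash N(F_\A)$, which has volume $\sqrt{d_F}$, leaves the terms $b=c\xi$ with $c\in F^\times$. Unfolding $a(F_+^\times)$ then leaves one $c$ in each class of $F^\times/F_+^\times\cong\{\pm1\}^d$.

The factor of $\cU_e$ at $\sigma$ is $d(\rho(u)\,dx/4\pi y)$, and $\delta$ does not involve $du$. So only $k_\sigma(y)dy\wedge\rho'(u)\,du\wedge dx/4\pi y$ contributes. The term $c=1$ is thus the product of the local integrals, times a sign for the orientation and the index of $\cK^{(p)}$.

For general $c$, the substitution $g\mapsto a(c)^{-1}g$ multiplies the finite part by $\varphi_\infty(c)|{\rm N}_{F/\Q}c|^{s-1-j}$. At $\sigma$, the function $k_\sigma(y)$ becomes $|c_\sigma|^{n_\sigma+1}c_\sigma^{-\alpha_\sigma}k_\sigma(|c_\sigma|y)$, which multiplies $Z_\sigma(s)$ by ${\rm sgn}(c_\sigma)^{\alpha_\sigma}|c_\sigma|^{j+1-s}$. The absolute values cancel, and summing over the signs gives the formula.
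\end{proof}

\section{$p$-adic Asai $L$-functions}\label{sec:padic}

By (Z), each member of a datum gives a Laurent polynomial
\[
 A_v(X)=|\det h_v|_E^{-\kappa/2}\,Z(W_v(\,\cdot\,h_v),\Phi_v;X)\big/L_v(X),
\]
which is $1$ for almost all $v$. By Proposition \ref{prop:rat} below, the element
\[
 A=G^{-1}\prod_{v\nmid p\infty}A_v({\rm rec}\,\varpi_v)
\]
lies in $K[\cG]$. Put
\[
 \widetilde I(\phi)=\Omega^{-1}|\det h|_E^{-\kappa/2}\,p^{r|n|}\lambda^{-r}\,I_r(\phi,0).
\]
Insert the values of $Z_p$ and $Z_\sigma$ from Propositions \ref{prop:p} and \ref{prop:inf} in Proposition \ref{prop:unfold}, and continue to $s=0$. Since $|\sigma(\xi)|=\pm i\sigma(\xi)$ and $\sqrt{d_F}\in K$, we obtain
\begin{equation}\label{eq:value}
 \widetilde I(\phi)=c_1\,\widehat\phi(A)\cdot\fg\,\cL(\phi)/\Omega\qquad(\phi\in\fX),
\end{equation}
where $c_1\in K^\times$ is independent of $\phi$ and $r$. In particular $\widetilde I(\phi)$ does not depend on $r$. This takes the place of a distribution relation.

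\subsection{Bounding denominators}

\begin{prop}\label{prop:bound}
For each datum there is an element of $\cO[[\cG]]$ whose value at $\widehat\phi$ is $\widetilde I(\phi)$ for all $\phi\in\fX$.
\end{prop}
\begin{proof}
Let $R$ be the ring of integers of $\C_p$, and let $\Psi=\sum_\phi c_\phi\widehat\phi$ be a finite linear combination which is $R$-valued on $\cG$. We claim that $\sum_\phi c_\phi\widetilde I(\phi)\in R$.

Take $r$ so large that all the conductors divide $p^r$ and all $p^rc_\phi$ lie in $R$. By weak approximation, $Y_r$ is a finite disjoint union of manifolds $\Gamma\backslash D$, where $\Gamma=\GL_2^+(F)\cap g\cK_rg^{-1}$ and $g\in\GL_2(F_\fin)$ has $g_p=1$. Fix one such $g$. Write $j(\phi)$ for the exponent of $\phi$, and put
\[
 M=\cP(R)\circ h_r^{-1},\qquad Q(\bv)=\sum_\phi c_\phi\,(\omega\phi)^{-1}(\det g)\,P_\bv^{j(\phi)},\qquad f(\bv)=\Phi(\bv g)Q(\bv).
\]
By Lemma \ref{lem:hr}(3) and (1), $M$ is $\Gamma$-stable and $f$ is $\Gamma$-equivariant.

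Choose an integer $m_0$ prime to $p$ such that $\prod_{v\nmid p\infty}\Phi_v$ is supported on $m_0^{-1}$ times the standard lattice and is periodic under $m_0$ times it. Put
\[
 C=\{\bv\in F^2:\ \bv g\in m_0^{-1}\widehat\cO_F^2,\ \ \bv\in e+p^r\cO_{F,p}^2\}.
\]
This is a $\Gamma$-stable coset of a lattice $L$. It contains the support of $f$ and does not contain $0$. The function $\Phi(\bv g)$ has mean zero on $C/m_0^2L$, because some $\Phi_v$ has integral zero. Finally $\phi(\det g)=\widehat\phi({\rm rec}\det g)$ is a unit, so for $\bv\in C$ Lemma \ref{lem:hr}(2) gives
\[
 Q(\bv)\circ h_r\equiv\omega^{-1}(\det g)\,\Psi({\rm rec}\det g^{-1})\prod_\sigma(Y_\sigma Y'_\sigma)^{n_\sigma}\equiv0\pmod{\cP(R)} .
\]
Thus $f$ is $M$-valued. By Proposition \ref{prop:eis}, the class of ${\rm Eis}(f)$ comes from $H^{2d-1}(\Gamma\backslash D^1,M)$.

The manifold $\Gamma\backslash D^1$ has compact fibres over the corresponding Hilbert modular variety, by Dirichlet's unit theorem. Hence the map $\Gamma\backslash D^1\to Y^E$ defined by $ghh_r$ is proper. Along it, the lattice \eqref{eq:lattice} generates $p^{r(|n|-d\kappa)}M$. Moreover $|\det h_r|_E^{-\kappa/2}=p^{rd\kappa}$, and $|\det g|_E^{-\kappa/2}$ is a rational $p$-adic unit. So by \eqref{eq:period}, the class of
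\[
 \Omega^{-1}|\det h|_E^{-\kappa/2}p^{r|n|}\,\delta(ghh_r,\cdot)
\]
comes from $H^d_c(\Gamma\backslash D^1,{\rm Hom}_R(M,R))$.

The form ${\rm Eis}(f)$ has moderate growth, by the estimate following \eqref{eq:global}. Integrating over $t$ first, we find that the contribution of $\Gamma\backslash D$ to $\sum_\phi c_\phi\widetilde I(\phi)$ is $\pm\lambda^{-r}$ times the cup product of these two classes. It lies in $R$, and the claim follows.

Distinct characters are linearly independent. So $\widehat\phi\mapsto\widetilde I(\phi)$ extends to a linear form of norm at most one on their span. This span contains the locally constant functions, so the form is given by an $R$-valued measure. If $\Psi$ is the characteristic function of an open coset, then only $j=0$ occurs and $Q(\bv)=\omega^{-1}(\det g)\Psi({\rm rec}\det g^{-1})P^0_\bv$. The argument above then applies with $R=\cO$. Hence the measure lies in $\cO[[\cG]]$.
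\end{proof}

\subsection{Interpolation formulas}\label{sec:interp}

It remains to divide by $A$, which we do by varying the datum.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be a continuous character of $\cG$, and put $x_v=x({\rm rec}\,\varpi_v)$. Proposition \ref{prop:tame}(1), applied at the places that are not good, gives the following.
\begin{itemize}
\item[($*$)] If $v$ is good and $\int\Phi_v=0$, then $(h_v,\Phi_v)$ extends to a datum whose other factors $A_{v'}$ do not vanish at $x_{v'}$.
\end{itemize}
Take first $x=\widehat\phi$ and the pair of Proposition \ref{prop:tame}(2). Then $A_v(x_v)\ne0$, since $1-A_v(x_v)$ has absolute value $q_v^{2+2j}$. Hence $\widehat\phi(A)\neq0$, and the derivation of \eqref{eq:value} shows that $\cL(\phi)$ is finite.

Let $J$ be the ideal of those $B\in\Lambda$ for which some element of $\Lambda$ takes the value $\widehat\phi(B)\,\fg\cL(\phi)/\Omega$ at every $\phi\in\fX$. By \eqref{eq:value} and Proposition \ref{prop:bound}, $J$ contains the element $A$ of every datum. If $J=\Lambda$, let ${\mathscr M}\in\Lambda$ correspond to $B=1$. By Lemma \ref{lem:fe}, the element ${\mathscr L}_p=\epsilon_0\fg^{-1}{\mathfrak f}{\mathscr M}$ lies in $\fg\Lambda$ and satisfies \eqref{eq:main}.

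Suppose that $J\ne\Lambda$. By Weierstrass preparation, $\Lambda$ is a finite product of principal ideal domains, and some continuous character $x$ of $\cG$ kills $J$. Put $\theta=x\cdot\widehat{|\cdot|}$. By ($*$), we have $A_v(x_v)=0$ whenever $v$ is good and $\int\Phi_v=0$.

Proposition \ref{prop:tame}(2) and the Chebotarev density theorem now give $\theta^2\omega=1$. So $\omega$ is a character of $\cG$ which is unramified above $p$. Hence $\omega=1$ and $\theta^2=1$. We claim that
\begin{equation}\label{eq:csd}
 \pi^c\cong\pi^\vee\otimes(\theta\circ{\rm N}_{E/F}).
\end{equation}
At a good split place this is Proposition \ref{prop:tame}(3). At a good inert place both sides are $\pi_v$, since $\omega_\pi$ and $\theta\circ{\rm N}_{E/F}$ are trivial there. Strong multiplicity one proves the claim.

Above $p$, both $\pi^c$ and $\pi^\vee$ are subquotients of unramified principal series, and $E/F$ is unramified. So \eqref{eq:csd} forces $\theta$ to be unramified above $p$, hence trivial. Thus $\pi$ is conjugate self-dual and $x$ is the avatar of $|\cdot|^{-1}$.

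Let ${\mathbf c}\in\cG$ be complex conjugation. Since $\cL$ vanishes at non-critical characters, $1-(-1)^{n_\sigma}{\mathbf c}$ lies in $J$. As $x({\mathbf c})=-1$, it follows that $n$ is odd. This proves (1).

In the remaining case, $\ker x$ is the only maximal ideal containing $J$. By ($*$) and Proposition \ref{prop:tame}(2), $J$ contains the product of $1-q_v^2({\rm rec}\,\varpi_v)^{-2}$ with an element not vanishing at $x$. This product has a simple zero at $x$, because $\log_pq_v\ne0$. So $J=\ker x$. Applying the definition of $J$ to a generator $B$ and dividing by $B$ proves (2).
\end{proof}

\begin{rem}\label{rem:gauss}
The critical values for a single $j$ determine ${\mathscr L}_p$ on the components of $\Lambda$ of critical parity. It is non-zero there, since $L(1,\As(\pi)\otimes\varphi)\ne0$ (\cite[Theorem 4.3]{gs}) and $\cE_p\neq0$ for ramified $\varphi$. If $\fg\notin K$, then $\fg\Lambda\cap\Lambda=0$. So the factor $\fg$ cannot be omitted from Theorem \ref{thm:main}.
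\end{rem}

\subsection{An example with a pole}
This subsection is not used in the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:pole}
Let $F=\Q(\sqrt{15})$, $E=F(\sqrt{-1})$ and $p=61$. There is a nearly $p$-ordinary $\pi$ of conductor one, with $n=(5,11)$, which has the following property. For no $0\le j\le5$ does a bounded measure satisfy \eqref{eq:main} at all critical characters $|\cdot|^j\varphi$.
\end{prop}
\begin{proof}
Put $E'=F(\sqrt{-3})$ and $F'=F(\sqrt5)$. The fields $E$, $E'$ and $F'$ are unramified over $F$ at all finite places. Let $\eta'$ be the character of $F'/F$. Define a character of the open subgroup $F_\A^\times\widehat\cO_{E'}^\times E'^\times_\infty$ of the ideles of $E'$ to be $\eta'$, $1$ and $(z_1/|z_1|)^6(z_2/|z_2|)^{12}$ on the three factors.

If $b\in E'^\times$ lies in this subgroup, then $b/\bar b$ is a sixth root of unity. So such $b$ are generated by $F^\times$, a cube root of unity and $\sqrt{-3}$. The character is trivial on all of these. For $\sqrt{-3}$, both its infinite part and its finite part are $-1$, the latter because $5$ is not a square modulo $3$. Hence it extends to an unramified Hecke character $\beta$ of $E'$.

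Let $\pi$ be the base change to $E$ of the automorphic induction of $\beta$. It is cuspidal and conjugate self-dual, with trivial central character. It is nearly ordinary because $p$ splits completely in $EE'$. We have
\[
 \As(\pi)={\rm Sym}^2({\rm Ind}\,\beta)\oplus\eta\det({\rm Ind}\,\beta)={\rm Ind}\,\beta^2\oplus\eta'\oplus1 .
\]
Accordingly $\cL=\cL_1\cL_2$ at critical characters. Here $\cL_1$ is given by \eqref{eq:left} with ${\rm Ind}\,\beta^2$ in place of $\As(\pi)^\vee$, and $\cL_2(\phi)=L^{(p\infty)}(0,\phi^{-1}\circ{\rm N}_{F'/F})$.

The representation ${\rm Ind}\,\beta^2$ belongs to a nearly ordinary Hilbert cusp form of weight $(13,25)$. Up to a group element, its $p$-adic $L$-function (\cite{man}, \cite{bw}) is a bounded measure which interpolates $\cL_1$ at the odd characters with $-6\le j\le5$, up to non-zero constants depending only on $j$. It does not vanish at $|\cdot|^{-1}$, because $L(1,\beta^2)\ne0$ and each $\mu_v(p)$ has positive valuation.

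The values $\cL_2(\phi)$ are those of the $p$-adic zeta function of the real abelian field $F'$. This has a pole at $|\cdot|^{-1}$, by the theorems of Leopoldt and Brumer (\cite[Chapter 5]{wa}). So the product has a pole. A bounded measure satisfying \eqref{eq:main} for one $j$ would agree with this product on the odd components up to a unit, by Lemma \ref{lem:fe}. This is impossible.
\end{proof}

\section{Local integrals away from $p$ and $\infty$}\label{sec:tame}

\begin{prop}\label{prop:tame}
Let $v\nmid p\infty$ and $x_v\in\C^\times$.
\begin{enumerate}
\item There is a pair $(h_v,\Phi_v)$ with $A_v(x_v)\ne0$.
\item If $v$ is good, there is a pair with $\int\Phi_v=0$ and $A_v(X)=1-q_v^2\,\omega_v(\varpi_v)^{-1}X^{-2}$.
\item Let $v=ww'$ be good and split. Suppose that $A_v(x_v)=0$ for all pairs with $\int\Phi_v=0$. Then $\pi_{w'}\cong\pi_w^\vee\otimes\omega_v\theta_v$, where $\theta_v$ is unramified with $\theta_v(\varpi_v)=x_v/q_v$.
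\end{enumerate}
\end{prop}
\begin{proof}
The translates of $W_v$ span the Whittaker model. The $\Z$-valued functions span the Schwartz space, and those of integral zero span the subspace of integral zero. So (1) follows from (Z).

For (2), take $h_v=1$ and $\Phi_v={\mathbb I}_{\cO_{F,v}^2}-q_v^2\,{\mathbb I}_{\varpi_v\cO_{F,v}^2}$, and substitute $g\mapsto\varpi_vg$ in the second term.

In (3), the value of $Z(W',\Phi;X)/L_v(X)$ at $x_v$ has the form $\ell(W')\int\Phi$ for a linear form $\ell$, which is non-zero by (1). Right translation of both $W'$ and $\Phi$ by $g\in\GL_2(F_v)$ multiplies this value by $\omega_v\theta_v(\det g)|\det g|^{-1}$, and multiplies $\int\Phi$ by $|\det g|^{-1}$. So $\ell$ is a non-zero $\GL_2(F_v)$-map from $\pi_w\otimes\pi_{w'}$ to $\omega_v\theta_v\circ\det$.
\end{proof}

\begin{prop}\label{prop:rat}
For every datum, the coefficients of $\prod_vA_v(X_v)$ lie in $GK$.
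\end{prop}
\begin{proof}
Let $\tau\in{\rm Aut}(\C/K)$. The function $W_v^\Pi(g)=|{\mathfrak d}_v\det g|_E^{-\kappa/2}W_v(g)$ is the new vector of $\Pi_v$ with value $1$ at $a({\mathfrak d}_v^{-1})$. So is $g\mapsto\tau(W^\Pi_v(a(t_\tau)^{-1}g))$, because ${}^\tau\Pi_v\cong\Pi_v$. Hence $\tau(W_v^\Pi(g))=W_v^\Pi(a(t_\tau)g)$.

For $g\in\GL_2(F_v)$ we have
\[
 |\det h_v|_E^{-\kappa/2}W_v(a(\xi)gh_v)=|{\mathfrak d}_v\xi|_E^{\kappa/2}\,|\det g|_F^{\kappa}\,W_v^\Pi(a(\xi)gh_v).
\]
The product of the factors $|{\mathfrak d}_v\xi|_E^{\kappa/2}$ is rational, since $|d_E\,{\rm N}_{E/\Q}\xi|$ is a square in $\Q$. Each coefficient of the remaining integral is a finite sum with rational volumes. The substitution $g\mapsto a(t_\tau)^{-1}g$ shows that $\tau$ multiplies it by $\omega_v(t_\tau)$. Also $L_v(X)\in K(X)$, and $\omega$ is unramified above $p$. So $\tau$ multiplies $\prod_vA_v$ by $\omega(t_\tau)$.
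\end{proof}

\section{Local integral at $p$-adic places}\label{sec:p}

\begin{prop}\label{prop:p}
We have $Z_p(s)=(p^d\nu(p))^r\,\gamma_p(1-s,\mu\phi)=p^{-r|n|}\lambda^r\,\gamma_p(1-s,\mu\phi)$.
\end{prop}
\begin{proof}
On the support of $\Phi_p(eg)$ we can write uniquely
\[
 g=\begin{pmatrix}y&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c_1&c_2\end{pmatrix},\qquad(c_1,c_2)\in e+p^r\cO_{F,p}^2 .
\]
Then $dg=p^{4dr}|y|^{-2}dx\,dy\,dc_1\,dc_2$, where $\cO_{F,p}$ has volume one. By Lemma \ref{lem:hr}(3), the integrand does not depend on $(c_1,c_2)$. Moreover $a(\xi y)h_r=\left(\begin{smallmatrix}1&y/2\\0&1\end{smallmatrix}\right)a(\xi yp^r)$. So \eqref{eq:ord} gives
\[
 Z_p(s)=(p^d\nu(p))^r\int_{p^{-r}\cO_{F,p}}\psi_F(y)\,(\mu\phi_p)^{-1}(y)\,|y|^{s}\,\frac{dy}{|y|}.
\]
The function $\psi_F\cdot{\mathbb I}_{p^{-r}\cO_{F,p}}$ is the Fourier transform of $p^{dr}{\mathbb I}_{1+p^r\cO_{F,p}}$. The Tate integral of the latter against $\mu\phi_p|\cdot|^{1-s}$ is $1$. Tate's local functional equation therefore identifies the displayed integral with $\gamma_p(1-s,\mu\phi)$.
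\end{proof}

\section{Local integral at infinite places}\label{sec:inf}

\begin{prop}\label{prop:inf}
The function $Z_\sigma(s)$ is holomorphic for ${\rm Re}(s)>-1$, and
\[
 Z_\sigma(0)=\frac{|\sigma(\xi)|^{n_\sigma+1}}{8i}\cdot i^{\alpha_\sigma+1}\Gamma_\C(\alpha_\sigma+1).
\]
\end{prop}
\begin{proof}
We drop $\sigma$. Since $\bar\xi=-\xi$, we have
\[
 a(\xi)P^j_e=|\xi|^n(YY')^j(XY'+X'Y)^\alpha ,
\]
which becomes $|\xi|^n(\zeta+\zeta')^\alpha$ in \eqref{eq:whit}. The matrix $a(\xi)$ maps $(x,y)$ to $(\xi x,|\xi|y)$. On the plane $z\in i\R$ we have $\zeta+\zeta'=iy(t+t^{-1})$, and $d\zeta\wedge d\zeta'\equiv-2y\,\frac{dt}t\wedge dy$ modulo $dz$. Rescaling $y$ and integrating over it first, we get
\begin{align*}
 \int_0^\infty k(y)y^{s-1}dy
 &=-2|\xi|^{n+1-s}\int_0^\infty\!\!\int_0^\infty\bigl(iy(t+t^{-1})\bigr)^\alpha e^{-2\pi y(t+t^{-1})}\,y^s\,dy\,\frac{dt}t\\
 &=-|\xi|^{n+1-s}\,i^\alpha\,\Gamma_\C(\alpha+1+s)\int_0^\infty(t+t^{-1})^{-1-s}\,\frac{dt}t .
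\end{align*}
This converges absolutely for ${\rm Re}(s)>-1$. At $s=0$ the last integral is $\pi/2$, and $\int_0^\infty\rho'(u)\,du=-1$.
\end{proof}

\end{document}
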